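\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Ks}{\mathcal{K}^{\sin}_s}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Dyson's large gap law is extremal among\\ strongly Rayleigh point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an arbitrary stationary strongly Rayleigh point process on the line and an interval containing $\mu$ points on average. We prove that the interval is empty with probability at least $\exp(-(\pi^2/8+o(1))\mu^2)$ as $\mu\to\infty$, uniformly over all such processes. The constant is the one in Dyson's formula for the sine process, so it is optimal. More generally, the sine process has, to leading order, the smallest deformed gap probability for every thinning parameter, and the largest possible large deviation rate for the number of points, on both sides of the mean. The proof uses no correlation kernel. It combines a differential inequality for the zeros of the deformed gap probability with the universal optimality of equally spaced points.
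\end{abstract}

\tableofcontents

\section{Introduction}

The repulsion between eigenvalues of random matrices shows itself most clearly in the rarity of large gaps. Let $\Ks$ be the operator on $L^2(-s,s)$ with kernel $\frac{\sin(x-y)}{\pi(x-y)}$. The probability that the sine process has no point in $(-s,s)$ is
\begin{equation}\label{dyson}
\det(I-\Ks)=\exp\Big(-\frac{s^2}{2}+o(s^2)\Big)=\exp\Big(-\frac{\pi^2}{8}\mu^2+o(\mu^2)\Big),\qquad \mu=\frac{2s}{\pi},
\end{equation}
where $\mu$ is the expected number of points in the interval. This was predicted by Dyson \cite{Dys62} and proved by Widom \cite{Wid}. If each point is kept independently with probability $\gamma<1$, the gap probability becomes $\det(I-\gamma\Ks)$, whose logarithm is asymptotic to $\mu\ln(1-\gamma)$; see Basor and Widom \cite{BW}.

Both laws persist at a Fisher--Hartwig singularity, where the sine kernel is replaced by the confluent hypergeometric kernel. The asymptotics, including the constant term, were found by Deift, Krasovsky and Vasilevska \cite{DKV} for $\gamma=1$ and by Dai and Zhai \cite{DZ} for $\gamma<1$. Dai and Zhai point out that the doubling of the exponent at $\gamma=1$ is also seen for the Airy, Bessel and Pearcey kernels, and appears to be universal. For the sine kernel, the passage from one regime to the other occurs when $\ln(1-\gamma)$ is of order $s$, and is described by elliptic integrals \cite{BDIK,Dys95}. The corresponding large deviation principle for the number of points was predicted in \cite{Dys95,FS} and proved by Holcomb and Valk\'o \cite{HV}.

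These are all computations for particular models. In this paper we show that \eqref{dyson}, together with its deformations, also marks the limit of what negative dependence can achieve. The notion of negative dependence we use is that of Borcea, Br\"and\'en and Liggett \cite{BBL}, as extended to unbounded counts by Liggett and Vandenberg-Rodes \cite{LV}. A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half plane. Let $N(J)$ be the number of points of a point process in an interval $J$. We call the process \emph{strongly Rayleigh} if, for all disjoint bounded intervals $J_1,\dots,J_r$, the function
\begin{equation}\label{SR}
\EE\big[z_1^{N(J_1)}\cdots z_r^{N(J_r)}\big]
\end{equation}
is a locally uniform limit on $\mathbb C^r$ of stable polynomials with nonnegative coefficients. The class contains the Poisson processes and all determinantal processes with Hermitian kernels \cite{BBL}. By a theorem of Purbhoo \cite{Pur}, it contains the orthogonal ensembles. It is closed under independent thinning, independent superposition and weak limits \cite{LV}.

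A general member of this class has no kernel, no Fourier symbol and no Riemann--Hilbert problem. Negative dependence readily gives \emph{upper} bounds on its gap probabilities. It is not even evident that a stationary strongly Rayleigh process must have long gaps at all. We prove that it does, and that to leading order they are at least as likely as for the sine process.

Some extremal properties of the sine kernel among translation invariant \emph{kernels} are known. Biscio and Lavancier \cite{BL} showed that it gives the most repulsive stationary determinantal process, in a sense measured by the pair correlation function. Abreu and Speckbacher \cite{AS} proved that intervals maximize the top eigenvalue of the sine kernel among sets of given measure. Both results rely on the Fourier transform of the kernel.

Our argument works instead with the zeros of the deformed gap probability as a function of $\gamma$. They are real, and move monotonically as the interval grows. This is a standard consequence of stability (cf.\ \cite{AB,LV}), and Nikeghbali \cite{Nik} has recently established it for $\mathrm{Sine}_\beta$ with any $\beta>0$. Stability and stationarity give one more property: the deformed gap probability is log-concave in the length of the interval. The main new step is to test this log-concavity at the mirror images of the zeros. The result is a lower bound for the acceleration of the zeros by a pair energy, which we minimize by the linear programming method of Cohn and Kumar \cite{CK}. On large scales this yields a hyperbolic differential inequality. We integrate it along its two families of characteristics, in the spirit of the Harnack inequality of Li and Yau \cite{LY}, and the elliptic integrals of the sine process come out as the case of equality.

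\section{Statement of results}

Throughout, $\mathcal S$ denotes the class of stationary strongly Rayleigh point processes on $\R$ with positive intensity. For a process in $\mathcal S$ and a bounded interval $J$, we write $N=N(J)$ and $\mu=\EE N$.

\subsection{Large gap bounds}

For real $m$, let
\begin{equation}\label{defy}
\sK(m)=\Re\int_0^{\pi/2}\frac{d\phi}{\sqrt{1-m\sin^2\phi}},\qquad y(m)=\frac12\int_0^m\sK(t)\,dt .
\end{equation}
The function $y$ is an increasing bijection of $\R$, with $y(0)=0$ and $y(1)=1$. Define $\cI$ on $[0,\infty)$ and $\Lambda$ on $\R$ by
\begin{equation}\label{defI}
\cI\big(y(m)\big)=\frac{\pi^2}{8}(1-m)-\frac{\pi}{2}\,y(m)\,y(1-m),\qquad
\Lambda(\kappa)=\min_{q\ge0}\big(\cI(q)+\kappa q\big).
\end{equation}
As shown in Appendix \ref{app}, $\cI$ is strictly convex and nonnegative, with $\cI(0)=\pi^2/8$, $\cI'(0)=-\pi$, $\cI(1)=0$ and $\cI'(\infty)=\infty$. Hence $\Lambda$ is continuous and nondecreasing, $\Lambda(0)=0$, $\Lambda'(0)=1$, and $\Lambda(\kappa)=\pi^2/8$ for $\kappa\ge\pi$. We set $\Lambda(\infty)=\pi^2/8$.

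The theorem of Holcomb and Valk\'o \cite[Theorem 1]{HV} with $\beta=2$ states that, for the sine process, $N/\mu$ satisfies a large deviation principle with speed $\mu^2$ and good rate function $\cI$. (The translation of their formula into \eqref{defI} is given in Appendix \ref{app}.) Our main result is that no process in $\mathcal S$ has a larger rate at any point.

\begin{theorem}\label{main}
Fix $Q>0$. As $\mu\to\infty$, we have
\begin{equation}\label{mainbound}
\ln\PP(N=k)\ \ge\ -\big(\cI(k/\mu)+o(1)\big)\mu^2,
\end{equation}
uniformly over all processes in $\mathcal S$ and all integers $0\le k\le Q\mu$. In particular,
\begin{equation}\label{maingap}
\PP(N=0)\ \ge\ \exp\Big(-\Big(\frac{\pi^2}{8}+o(1)\Big)\mu^2\Big).
\end{equation}
\end{theorem}

By the large deviation upper bound of \cite{HV}, equality holds in \eqref{mainbound} for the sine process. The deformed gap probability $\EE(1-\gamma)^N$ satisfies the dual bound.

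\begin{theorem}\label{deformed}
Fix $R>0$ and write $1-\gamma=e^{-\kappa\mu}$. As $\mu\to\infty$, we have
\begin{equation}\label{defbound}
\ln\EE(1-\gamma)^N\ \ge\ -\big(\Lambda(\kappa)+o(1)\big)\mu^2,
\end{equation}
uniformly over all processes in $\mathcal S$ and all $\kappa\in[-R,\infty]$.
\end{theorem}

The proofs of these two theorems use no information about the sine process.

\begin{remark}
Neither hypothesis can be omitted. Put one uniform point in each interval $(j,j+1]$, $j\in\mathbb Z$, independently. This process is strongly Rayleigh and has constant intensity, but it has no gap longer than $2$. Its uniformly random translate is stationary and has nonpositive truncated pair correlation, and its gaps are still bounded. The reality and monotone motion of the zeros are not enough either: $\mathrm{Sine}_\beta$ has these properties \cite{Nik}, and its rate function is $\frac\beta2\cI$ \cite{HV}.
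\end{remark}

\subsection*{Applications}

The first application compares an arbitrary process with the deformed sine kernel determinant, for all thinning parameters at once.

\begin{corollary}\label{compare}
There is a function $\epsilon(s)$, tending to $0$ as $s\to\infty$, such that every process in $\mathcal S$ of intensity $1/\pi$ satisfies
\begin{equation}
\EE(1-\gamma)^{N((-s,s))}\ \ge\ \det(I-\gamma\Ks)^{1+\epsilon(s)}\qquad\text{for all }\gamma\in[0,1].
\end{equation}
\end{corollary}

\begin{proof}
Let $G(\kappa)=-\mu^{-2}\ln\EE e^{-\kappa\mu N}$, and let $G^{\sin}$ be the same function for the sine process. By \cite{HV} and Varadhan's lemma, $G^{\sin}(\kappa)\ge\Lambda(\kappa)-o(1)$ for each $\kappa\ge0$, and by monotonicity this is uniform on $[0,\infty]$. Fix $\delta>0$. Theorem \ref{deformed} gives $G\le(1+o(1))G^{\sin}$ on $[\delta,\infty]$. On $[0,\delta]$, Jensen's inequality gives $G(\kappa)\le\kappa$, while concavity gives $G^{\sin}(\kappa)\ge\kappa(\Lambda(\delta)/\delta-o(1))$. Since $\Lambda(\delta)/\delta\to1$ as $\delta\to0$, the corollary follows.
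\end{proof}

The second application concerns the largest gap. Ben Arous and Bourgade \cite{BB} showed that the largest gap among $T$ eigenvalues of the circular unitary ensemble is asymptotic to $\sqrt{8\ln T}/\pi$ mean spacings. This is a lower bound throughout $\mathcal S$.

\begin{corollary}
For a process in $\mathcal S$ of intensity one, let $\mathcal G(T)$ be the length of the longest subinterval of $(0,T)$ containing no point. Then, almost surely,
\begin{equation}
\liminf_{T\to\infty}\frac{\mathcal G(T)}{\sqrt{\ln T}}\ \ge\ \frac{\sqrt8}{\pi}.
\end{equation}
\end{corollary}

\begin{proof}
Fix $\delta\in(0,1)$, and take $\lfloor T/\mu\rfloor$ disjoint subintervals of length $\mu=(1-\delta)\sqrt{8\ln T}/\pi$. By \eqref{maingap}, each is empty with probability at least $T^{-(1-\delta)^2-o(1)}$. Their counts are negatively associated \cite[Section 3]{LV}. So, for large $T$, all of them are occupied with probability at most $\exp(-T^\delta)$. It remains to apply the Borel--Cantelli lemma along integer $T$ and let $\delta\to0$.
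\end{proof}

\subsection{The zeros of the deformed gap probability}

Our method also gives bounds valid for intervals of any length. Let $\gamma_1\in[1,\infty]$ be the smallest zero of $\gamma\mapsto\EE(1-\gamma)^N$. For a determinantal process, $1/\gamma_1$ is the top eigenvalue of the kernel on $J$, so a lower bound on $\gamma_1-1$ is a form of the uncertainty principle.

\begin{theorem}\label{zero}
For every process in $\mathcal S$ and every bounded interval, we have
\begin{equation}\label{explicit}
\gamma_1\ge1+e^{-4\mu},\qquad \PP(N=0)\ge e^{-4\mu^2-2\mu}.
\end{equation}
Moreover, each process in $\mathcal S$ satisfies
\begin{equation}\label{fuchs}
\liminf_{\mu\to\infty}\frac1\mu\ln\frac1{\gamma_1-1}\le\pi .
\end{equation}
\end{theorem}

For the sine process the quantity in \eqref{fuchs} converges to $\pi$, by a theorem of Fuchs \cite{Fuc}.

\begin{remark}
Our sharp bounds concern the leading order only. We do not decide whether Corollary \ref{compare} holds with $\epsilon(s)=0$, and we make no claim about the logarithmic and constant terms for fixed $\gamma$.
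\end{remark}

The paper is organized as follows. In Section \ref{sec:zeros}, we derive the differential inequality for the zeros and prove \eqref{explicit}. The energy appearing in that inequality is minimized in Section \ref{sec:model}. Section \ref{sec:limit} treats the limit of long intervals. In Section \ref{sec:proof}, we integrate the limiting inequality and prove the main results. The identities for elliptic integrals are collected in Appendix \ref{app}.

\section{Relation with a system of moving zeros}\label{sec:zeros}

By scaling, we assume from now on that the intensity is one. Set $p(x,z)=\EE z^{N((0,x])}$.

\subsection{Consequences of stability}

The next proposition contains all that we use about the class $\mathcal S$ in the proofs of the theorems. We use freely that stability is preserved by identifying variables, and by giving a variable a real value unless the result vanishes identically.

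\begin{proposition}\label{basic}
For a process in $\mathcal S$ of intensity one, the following hold.
\begin{itemize}
\item[(a)] There are $1\ge\lambda_1(x)\ge\lambda_2(x)\ge\cdots\ge0$ and $\eta(x)\ge0$, with $\eta+\sum_l\lambda_l=x$, such that
\begin{equation}\label{product}
p(x,z)=e^{\eta(x)(z-1)}\prod_{l\ge1}\big(1-\lambda_l(x)+\lambda_l(x)z\big).
\end{equation}
\item[(b)] The functions $\eta$ and $\lambda_l$ are nondecreasing, and hence $1$-Lipschitz.
\item[(c)] For each $z>0$, the function $\ln p(x,z)$ is concave in $x\ge0$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) is the classical description of limits of polynomials with nonpositive zeros; see \cite[Section 3]{LV}. We call the $\lambda_l$ the parameters of the generating function.

For (b), first let $A(z)+uB(z)$ be a stable polynomial with nonnegative coefficients summing to one. Let $\alpha_l$ and $\tilde\alpha_l$ be the parameters of $A+B$ and $A+zB$. If $\Im z>0$, then $r(z)=B/(A+B)$ satisfies $1+(u-1)r(z)\ne0$ for all $\Im u>0$, so $\Im r(z)\le0$. For $n$ larger than the degrees, we have
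\[
\frac{\prod_{l\le n+1}(t-\tilde\alpha_l)}{\prod_{l\le n}(t-\alpha_l)}=t-r(1-1/t).
\]
The right side maps the upper half plane into itself. Thus $\sum\arg(t-\tilde\alpha_l)-\sum\arg(t-\alpha_l)$ lies in $(0,\pi)$ there. Letting $t$ approach the real axis, we get $\#\{\tilde\alpha_l>t\}\ge\#\{\alpha_l>t\}$, that is, $\tilde\alpha_l\ge\alpha_l$ for all $l$.

Now let $x<x'$, and let $P(z,u)$, with $P(1,1)=1$, be a stable polynomial approximating \eqref{SR} for the intervals $(0,x]$ and $(x,x']$. By the Grace--Walsh--Szeg\H o theorem, its polarization in $u$ is stable and affine in each of the new variables $u_1,u_2,\dots$. Changing these variables from $1$ to $z$ one at a time, we find that the parameters of $P(z,z)$ dominate those of $P(z,1)$. As $P$ tends to \eqref{SR}, the means converge, and so does each parameter, by Hurwitz's theorem. Therefore $\lambda_l(x')\ge\lambda_l(x)$, and $\sum_{l\le n}(\lambda_l(x')-\lambda_l(x))\le x'-x$ for every $n$. The last inequality gives $\eta(x')\ge\eta(x)$.

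For (c), let $P(z_1,z_2,z_3)$ be stable with nonnegative coefficients, and fix $z_1,z_2>0$. If $\Im z_3>0$, the zeros of $P(\cdot,z_2,z_3)$ lie in the closed lower half plane, so $\Im(\partial_1P/P)\le0$. It follows that $\partial_3\partial_1\ln P\le0$ on the positive orthant. Integrating, we obtain
\[
P(z,z,z)P(1,z,1)\le P(z,z,1)P(1,z,z),\qquad z>0 .
\]
Apply this to the intervals $(0,h]$, $(h,x]$ and $(x,x+h]$, and pass to the limit. By stationarity, $p(x+h,z)p(x-h,z)\le p(x,z)^2$. As $p$ is continuous in $x$, this proves (c).
\end{proof}

\subsection{Differential inequality}

Let $\sigma(t)=1/(1+e^{-t})$, so that $\sigma'(t)=1/(4\cosh^2(t/2))$ and
\begin{equation}\label{sigma}
\sigma(t)\le2\sigma'(t),\qquad e^t\le2\sigma(t),\qquad t\le0 .
\end{equation}
Write $\lambda_l=\sigma(v_l)$ with $v_l\in[-\infty,\infty]$. The zeros of $p(x,\cdot)$ are then the points $-e^{-v_l(x)}$. For real $v$, set
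\begin{equation}\label{defg}
g(x,v)=-\ln p(x,e^{-v}),\qquad M(x,v)=\partial_vg(x,v)=\eta e^{-v}+\sum_l\sigma(v_l-v).
\end{equation}
The function $g$ is convex in $x$, is concave and nondecreasing in $v$, and vanishes if $x=0$ or $v=0$. For $x>0$, let $\Pi(x,v)$ be its right derivative in $x$. By Proposition \ref{basic}(c), $\Pi$ is nondecreasing in $x$. By (b), $M$ is nondecreasing in $x$, so $\Pi$ is also nondecreasing in $v$. Jensen's inequality gives $g(x,v)\le vx$ for all $x$, and with convexity this implies
\begin{equation}\label{budget}
g(x,v)/x\le\Pi(x,v)\le v .
\end{equation}

For almost every $x$, the derivatives $\eta'$ and $\lambda_l'$ exist and add up to one. At such a point the difference quotients of $(\eta,\lambda_1,\lambda_2,\dots)$ converge in $\ell^1$, by Scheff\'e's lemma. So \eqref{product} may be differentiated factor by factor, for all $v$ simultaneously. In particular,
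\begin{equation}\label{flux}
\partial_v\Pi(x,v)=\partial_xM(x,v)=\eta'e^{-v}+\sum_lv_l'\,\sigma'(v_l-v),
\end{equation}
where terms with $\lambda_l\in\{0,1\}$ vanish and are omitted.

Fix a level $b\le0$, and define
\begin{equation}\label{defT}
w_k(x)=\max(v_k(x),b),\qquad c_k=w_k',\qquad T_k(x)=\Pi\big(x,w_k(x)\big).
\end{equation}
When $v_k>b$, this evaluates $-\partial_x\ln p$ at the mirror image $z=e^{-v_k}$ of the $k$th zero.

\begin{lemma}\label{key}
We have $v_1(x)\le4x$. Each $w_k$ is locally Lipschitz and nondecreasing. Each $T_k$ is nondecreasing, $T_k\le w_k$, and almost everywhere
\begin{equation}\label{accel}
T_k'\ \ge\ c_k\sum_l\sigma'(w_k-w_l)\,c_l\ \ge\ \frac{c_k^2}{4}.
\end{equation}
\end{lemma}

\begin{proof}
We first work on the maximal interval $[0,x_*)$ where $\lambda_1<1$. There the assertions about $w_k$ follow from Proposition \ref{basic}(b). Moreover, $c_l=v_l'$ where $v_l>b$, and $c_l=0$ almost everywhere else. The monotonicity of $T_k$ follows from that of $\Pi$, and $T_k\le w_k$ from \eqref{budget}. For $h>0$,
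\[
T_k(x+h)-T_k(x)\ge\Pi\big(x,w_k(x+h)\big)-\Pi\big(x,w_k(x)\big).
\]
Hence $T_k'\ge c_k\,\partial_v\Pi(x,w_k)$ almost everywhere. All terms in \eqref{flux} are nonnegative, and \eqref{accel} follows.

Now take $b=0$ and $k=1$. Then $T_1\ge0$ and $w_1(0)=0$, so
\begin{equation}\label{first}
w_1(x)\ge T_1(x)\ge\frac14\int_0^xc_1^2\ge\frac{w_1(x)^2}{4x}.
\end{equation}
Thus $v_1\le4x$ on $[0,x_*)$. As $\lambda_1$ is continuous, this forces $x_*=\infty$.
\end{proof}

Since $\gamma_1=1/\lambda_1=1+e^{-v_1}$, the first bound in \eqref{explicit} is proved. The function $-\ln(1-\lambda)/\lambda$ is increasing, and is at most $w+2$ at $\lambda=\sigma(w)$ for $w\ge0$. Therefore
\begin{equation}\label{S0}
S_0(x):=-\ln p(x,0)=\eta-\sum_l\ln(1-\lambda_l)\le(4x+2)x,
\end{equation}
which is the second bound. Note that $S_0=g(\cdot,\infty)$ is convex.

Next, put $S_k=S_0-\sum_{l\le k}w_l$. By \eqref{product},
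\begin{equation}\label{gS0}
g(x,v)=S_0-\eta e^{-v}-\sum_l\ln(1+e^{v_l-v}).
\end{equation}
For $v\ge b$ we have $\ln(1+e^{v_l-v})\ge w_l-v$, and so
\begin{equation}\label{gS}
g(x,v)\le S_k(x)+kv,\qquad v\ge b,\quad k\ge0 .
\end{equation}
Our task is thus to bound $S_k$ from above. The next lemma shows that $T_k$ is close to $S_k'$, so that \eqref{accel} is in effect a lower bound on $S_k''$.

\begin{lemma}\label{TS}
For almost every $x$ and all $k\ge1$,
\[
|T_k-S_k'|\le2\sum_l\sigma'(w_k-w_l)\,c_l+2\,\partial_xM(x,b).
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{gS0} in $x$ and then setting $v=w_k$, we obtain
\[
T_k-S_k'=\sum_lc_l\big(\mathbf 1_{l\le k}-\sigma(w_l-w_k)\big)-\Big[\eta'e^{-w_k}+\sum_{l:\,v_l\le b}v_l'\,\sigma(v_l-w_k)\Big].
\]
As the $w_l$ are ordered, the coefficient of $c_l$ has modulus $\sigma(-|w_k-w_l|)\le2\sigma'(w_k-w_l)$. The bracket is nonnegative and increases if $w_k$ is replaced by $b$. It is then at most $2\partial_xM(x,b)$, by \eqref{sigma} and \eqref{flux}.
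\end{proof}

\section{A model energy problem}\label{sec:model}

Summing \eqref{accel} over a block of consecutive indices produces the energy $\sum\sigma'(w_k-w_l)c_kc_l$. For points with equal spacing $\Delta$ and equal weights $c$, the energy per point is $c^2\vartheta(\Delta)$, where
\begin{equation}
\vartheta(\Delta)=\sum_{j\in\mathbb Z}\sigma'(j\Delta).
\end{equation}
We show that this is asymptotically the minimum. The proof is the argument of Cohn and Kumar \cite{CK} for the regular polygon. We give it in full because we need arbitrary weights.

\begin{proposition}\label{crystal}
Let $n\ge2$, $w_1\ge\dots\ge w_n$ and $c_1,\dots,c_n\ge0$. Put $\bar c=\frac1n\sum c_k$ and $\epsilon_n=16ne^{-\sqrt n}$. Then
\begin{equation}\label{crystalbound}
\frac{1+\epsilon_n}{n}\sum_{k,l=1}^n\sigma'(w_k-w_l)\,c_kc_l\ \ge\ \bar c^{\,2}\,\vartheta\Big(\frac{w_1-w_n+\sqrt n}{n}\Big).
\end{equation}
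\end{proposition}

\begin{proof}
We first claim that, for $F(t)=(1+t)^d$ with an integer $d\ge0$, and for all angles $\phi_k$,
\begin{equation}\label{polygon}
\sum_{k,l}F\big(\cos(\phi_k-\phi_l)\big)c_kc_l\ \ge\ n\bar c^{\,2}\sum_{j=0}^{n-1}F\Big(\cos\frac{2\pi j}{n}\Big).
\end{equation}
Let $t_1\le\dots\le t_{n-1}$ be the numbers $\cos(2\pi j/n)$, $1\le j\le n-1$. Each value other than $-1$ occurs twice. Consider the Hermite interpolant
\[
h(t)=\sum_{r=0}^{n-2}F[t_1,\dots,t_{r+1}]\prod_{i\le r}(t-t_i).
\]
All divided differences of $F$ on $[-1,1]$ are nonnegative. In particular,
\[
F(t)-h(t)=F[t_1,\dots,t_{n-1},t]\prod_{i\le n-1}(t-t_i)\ge0,\qquad t\in[-1,1].
\]
For $0\le a\le n-1$ with $n-a$ odd, let $R_a$ be the monic polynomial whose zeros are the $a$ solutions of $\zeta^n=1$ closest to $-1$. By the $q$-binomial theorem,
\[
R_a(\zeta)=\sum_{j=0}^a\zeta^j\prod_{i=1}^j\frac{\sin(\pi(a-i+1)/n)}{\sin(\pi i/n)},
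\]
so its coefficients are positive. With $t=(\zeta+\zeta^{-1})/2$, each nonempty product $\prod_{i\le r}(t-t_i)$ equals $(2\zeta)^{-r}R_a(\zeta)R_{a'}(\zeta)$, where $(a,a')$ is $(r,r)$ or $(r-1,r+1)$ according to parity. It follows that $h(\cos\phi)=\sum_{|j|\le n-2}h_je^{ij\phi}$ with all $h_j\ge0$. Since $c_k\ge0$, the left side of \eqref{polygon} is at least
\[
\big(F(1)-h(1)\big)\sum_kc_k^2+h_0\Big(\sum_kc_k\Big)^2\ \ge\ n\bar c^{\,2}\big(F(1)-h(1)+nh_0\big).
\]
Finally, $nh_0=\sum_{j=0}^{n-1}h(\cos(2\pi j/n))=h(1)+\sum_iF(t_i)$. This proves \eqref{polygon}.

The product $\sigma'(t)=\frac14\prod_{j\ge1}\big(1+t^2/(\pi^2(2j-1)^2)\big)^{-2}$ is completely monotone in $t^2$. Hence $\sigma'$ is a positive mixture of centered Gaussians. In particular it is positive definite, which we will use again below. Let $\ell=w_1-w_n+\sqrt n$ and $\phi=2\pi t/\ell$. By Jacobi's triple product, the $\ell$-periodization of a Gaussian is a positive multiple of $\prod_{j\ge1}(1+2a^{2j-1}\cos\phi+a^{4j-2})$ for some $a\in(0,1)$. This is a power series in $1+\cos\phi$ with nonnegative coefficients. The same is therefore true of $D(t)=\sum_{j\in\mathbb Z}\sigma'(t+j\ell)$, and \eqref{polygon} yields
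\[
\sum_{k,l}D(w_k-w_l)\,c_kc_l\ \ge\ n\bar c^{\,2}\sum_{j=0}^{n-1}D(j\ell/n)=n\bar c^{\,2}\,\vartheta(\ell/n).
\]
For $|t|\le w_1-w_n$ we have $D(t)\le\sigma'(t)+4e^{-\sqrt n}$. The diagonal terms show that $n\bar c^{\,2}\le4\sum\sigma'(w_k-w_l)c_kc_l$. Together these bounds give \eqref{crystalbound}.
\end{proof}

To pass to weak limits, we replace the right side of \eqref{crystalbound} by its affine minorants. Call a triple of reals $(A,B,\Gamma)$ with $B\ge0$ \emph{admissible} if
\begin{equation}\label{admissible}
c^2\vartheta(\Delta)\ge Ac-B\Delta-\Gamma\qquad\text{for all }c\ge0,\ \Delta>0 .
\end{equation}
In that case $(A/r,B/r^2,\Gamma/r^2)$ is also admissible for every $r>0$. Let $\sE(m)=y(m)+(1-m)\sK(m)$, which is the real part of the complete elliptic integral of the second kind. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{tangent}
For $m>0$, $m\ne1$, write $y=y(m)$ and $\sE=\sE(m)$. Then the triple
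\[
A=\sE+y,\qquad B=\sE y,\qquad \Gamma(m)=-2\cI(y)-(\sE-y)\,\cI'(y)
\]
is admissible.
\end{lemma}

\section{Asymptotic analysis of the zeros for long intervals}\label{sec:limit}

Consider a sequence $L\to\infty$ and, for each $L$, an arbitrary process in $\mathcal S$ of intensity one. Fix $\theta\ge0$ and take $b=-\theta L$ in \eqref{defT}. In this section we assume that, for some constant $C_0$,
\begin{equation}\label{tight}
M(xL,b)\le C_0\,xL\qquad\text{for all }x\ge1\text{ and all }L.
\end{equation}
For $\theta=0$ this is automatic, because $M(x,0)=x$. For $x,q>0$, define
\begin{equation}
W_L(x,q)=\frac{w_{\lceil qL\rceil}(xL)}{L},\qquad
\tau_L(x,q)=\frac{T_{\lceil qL\rceil}(xL)}{L},\qquad
U_L(x,q)=\frac{S_0(xL)}{L^2}-\int_0^qW_L(x,t)\,dt .
\end{equation}
Thus $U_L(x,k/L)=L^{-2}S_k(xL)$ for integers $k\ge0$.

\subsection{A priori estimates}

\begin{lemma}\label{apriori}
Uniformly for $x$ in compact subsets of $(0,\infty)$ and bounded $q$, we have
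\begin{equation}\label{bounds}
-\frac{4q^2}{x}-o(1)\le W_L(x,q)\le4x,\qquad -\frac{4q^3}{x^2}-o(1)\le\tau_L(x,q)\le4x,
\end{equation}
and $U_L(x,x)\le o(1)$.
\end{lemma}

\begin{proof}
The upper bounds in \eqref{bounds} come from Lemma \ref{key}. For the rest, we work at the unscaled length $X=xL$. For $l\ge k$ we have $v_l\le w_k$, so \eqref{sigma} and \eqref{defg} give
\begin{equation}\label{tail}
\eta e^{-w_k}+\sum_{l\ge k}e^{v_l-w_k}\le2M(X,w_k)\le2M(X,b).
\end{equation}
If $k\le X$, then $1\le\eta+\sum_{l\ge k}\lambda_l\le\eta+\sum_{l\ge k}e^{v_l}$. Hence
\begin{equation}\label{below}
w_k(X)\ge-\ln\big(2M(X,b)\big),\qquad 1\le k\le X .
\end{equation}
If $w_k(X)<0$, then $-g(X,w_k)=\int_{w_k}^0M(X,v)\,dv\le k|w_k|+2M(X,b)$ by \eqref{tail}. If $w_k(X)\ge0$, then $T_k(X)\ge0$. In both cases, writing $w^-=\max(-w,0)$, we get from \eqref{budget}
\begin{equation}\label{Tbelow}
-T_k(X)\le\frac{k\,w_k^-(X)+2M(X,b)}{X}.
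\end{equation}

Let $k=\lceil qL\rceil$ and $a=\ln(2M(k,b))$. Then $0<a=O(\ln L)$ by \eqref{tight}. Suppose that $w_k(X)<-a$. By \eqref{below} at the length $k$, there is $X'\in(X,k]$ with $w_k(X')=-a$, and then $T_k(X')\le0$. Integrating \eqref{accel} over $[X,X']$, we obtain
\[
\frac{(w_k^-(X)-a)^2}{4k}\le-T_k(X)\le\frac{k\,w_k^-(X)+2M(X,b)}{X}.
\]
So in all cases $w_k^-(X)\le4k^2/X+O(\sqrt{L\ln L})$. With \eqref{Tbelow}, this proves \eqref{bounds}.

Finally, let $k=\lfloor X\rfloor$. Since $\ln(1+e^v)\le v^++2\sigma(v)$, we have
\[
S_k(X)\le2X+\sum_{l>k}v_l^++\sum_{l\le k}w_l^- .
\]
The last sum is $O(L\ln L)$ by \eqref{below}. In the first sum, $v_{k+1}\le4X$. Also $\lambda_l\le X/l$, which gives $v_l\le\ln X$ for $l\ge k+2$, and $v_l\le0$ for $l\ge2X$. Thus $S_k(X)\le O(L\ln L)$, and the last assertion follows.
\end{proof}

\subsection{The limiting inequality}

\begin{proposition}\label{limit}
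Along a subsequence, $U_L$ converges locally uniformly on $(0,\infty)\times[0,\infty)$ to a function $U$ with the following properties.
\begin{itemize}
\item[(a)] $U$ is locally Lipschitz. For each $Y>0$ there is $C_Y$ such that $|U_x|+|U_q|\le C_Yx$ almost everywhere in $\{q\le Yx\}$.
\item[(b)] $U(x,x)\le0$ for all $x>0$.
\item[(c)] For every admissible triple, we have, in the sense of distributions on $(0,\infty)^2$,
\begin{equation}\label{pde}
U_{xx}+A\,U_{xq}+B\,U_{qq}\ge-\Gamma .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{accel}, $\int_{x_1}^{x_2}(\partial_xW_L)^2dx\le4\big(\tau_L(x_2,q)-\tau_L(x_1,q)\big)$. In view of \eqref{bounds}, the functions $W_L$ are locally bounded and locally H\"older continuous in $x$, uniformly in $L$. The functions $L^{-2}S_0(xL)$ are convex, and locally bounded by \eqref{S0}. So the Arzel\`a--Ascoli theorem provides a limit $U$. It satisfies (b), and $W_L\to-U_q$ as distributions.

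We next show that $\tau_L\to U_x$ as distributions. Let $k=\lceil qL\rceil$. Then $L\,\partial_xU_L=S_k'+(k-qL)c_k$, and $c_k\le4\sum_l\sigma'(w_k-w_l)c_l$. Fix $0<x_1<1<x_2$ and $Q\ge2C_0x_2$, and let $\bar k=\lceil QL\rceil$. By Lemma \ref{TS},
\begin{equation}\label{error}
\int_{x_1}^{x_2}\!\!\int_0^Q|\tau_L-\partial_xU_L|\,dq\,dx\le\frac1{L^3}\int_{x_1L}^{x_2L}\sum_{k\le\bar k}\Big(6\sum_l\sigma'(w_k-w_l)c_l+2\,\partial_XM(X,b)\Big)dX .
\end{equation}
By \eqref{tight}, the second term contributes $O(1/L)$. At most $2M(X,b)$ of the $v_l$ exceed $b$, so $c_l=0$ for $l>\bar k$ in the range of integration. Since $\sigma'$ is positive definite, the Cauchy--Schwarz inequality and \eqref{accel} give
\[
\sum_{k,l\le\bar k}\sigma'(w_k-w_l)c_l\le\bar k\Big(\sum_{k,l\le\bar k}\sigma'(w_k-w_l)c_kc_l\Big)^{1/2}\le\bar k\Big(\sum_{k\le\bar k}T_k'\Big)^{1/2}.
\]
By \eqref{bounds}, the integral of $\sum_{k\le\bar k}T_k'$ over $[x_1L,x_2L]$ is $O(L^2)$. A second use of Cauchy--Schwarz shows that \eqref{error} is $O(L^{-1/2})$. Thus $\tau_L\to U_x$, and (a) follows from \eqref{bounds}.

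To prove (c), let $n=\lfloor\sqrt L\rfloor$. Sum \eqref{accel} over the indices $k,\dots,k+n-1$, and discard the nonnegative terms with $l$ outside this block. Proposition \ref{crystal} and \eqref{admissible} give, almost everywhere,
\[
\frac{1+\epsilon_n}{n}\sum_{i=0}^{n-1}T_{k+i}'\ \ge\ \frac An\sum_{i=0}^{n-1}c_{k+i}-B\,\frac{w_k-w_{k+n}+\sqrt n}{n}-\Gamma .
\]
The distributional derivative of the monotone function $T_k$ is at least its pointwise derivative. Writing $\langle f\rangle(x,q)=\frac1n\sum_{i=0}^{n-1}f(x,q+i/L)$, we conclude that
\[
(1+\epsilon_n)\,\partial_x\langle\tau_L\rangle\ \ge\ A\,\partial_x\langle W_L\rangle+B\,\frac{W_L(x,q+n/L)-W_L(x,q)}{n/L}-\Gamma-\frac{B}{\sqrt n}
\]
as distributions. Since $n\to\infty$ and $n/L\to0$, the limit of this inequality is \eqref{pde}.
\end{proof}

\section{Proof of main results}\label{sec:proof}

\subsection{Integration along characteristics}

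For the triples of Lemma \ref{tangent}, the operator in \eqref{pde} factors as $(\partial_x+y\partial_q)(\partial_x+\sE\partial_q)$. We integrate the first factor along rays from the origin, and the second along a curve that ends on the line where $U\le0$.

\begin{proposition}\label{comparison}
A continuous function $U$ with the properties (a)--(c) of Proposition \ref{limit} satisfies $U(1,q)\le\cI(q)$ for all $q\ge0$.
\end{proposition}

\begin{proof}
By continuity, it suffices to treat $q=q_0$ with $q_0\notin\{0,1\}$. Choose $r\in(0,1)$ if $q_0<1$, and $r>1$ if $q_0>1$. The function $V(x,q)=U(rx,q)$ satisfies (a), and it satisfies (c) by the scaling property of admissible triples. By (b), we have $V(x,rx)\le0$. Define $m_0$ and $m_1$ by $y(m_0)=rq_0$ and $y(m_1)=r$. Then $m_1$ lies strictly between $m_0$ and $1$. Below, $m$ ranges over the closed interval with endpoints $m_0$ and $m_1$.

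Fix $\epsilon\in(0,1/r)$. Let $V^\delta$ be the convolution of $V$ with a nonnegative mollifier of radius $\delta$, where $\delta$ is sufficiently small in terms of $\epsilon$. As \eqref{pde} has constant coefficients, $V^\delta$ satisfies it pointwise, for every admissible triple. Put
\[
H_m(x)=\big(V^\delta_x+\sE(m)V^\delta_q\big)\big(x,\,xy(m)\big),\qquad x\ge\epsilon .
\]
By Lemma \ref{tangent}, $H_m'(x)\ge-\Gamma(m)$. By (a), $H_m(\epsilon)=O(\epsilon)$. Therefore
\begin{equation}\label{harnack}
H_m(x)\ge-\Gamma(m)\,x-C\epsilon,\qquad x\ge\epsilon,
\end{equation}
where $C$ does not depend on $m$, $x$, $\epsilon$ or $\delta$.

Now consider the curve
\[
x=\frac1r\sqrt{\frac{1-m_0}{1-m}},\qquad q=x\,y(m),
\]
with $m$ running from $m_0$ to $m_1$. It starts at $(1/r,q_0)$ and ends on the line $q=rx$, and $x$ increases along it. Since $y'=\sK/2$, we have $x\,dy/dx=(1-m)\sK=\sE-y$, so $dq/dx=\sE$. Along the curve, it follows that
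\[
\frac{d}{dx}V^\delta=H_m(x),\qquad \frac{d}{dx}\big(x^2\cI(y)\big)=x\big(2\cI(y)+(\sE-y)\cI'(y)\big)=-\Gamma(m)\,x .
\]
We subtract these identities, use \eqref{harnack}, integrate, and let first $\delta$ and then $\epsilon$ tend to $0$. This shows that $V-x^2\cI(y)$ is nondecreasing along the curve. It is nonpositive at the end, since $V\le0$ there and $\cI\ge0$. So it is nonpositive at the start, which means that $U(1,q_0)\le r^{-2}\cI(rq_0)$. Letting $r\to1$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{deformed}}

With intensity one we have $\mu=L$, and the left side of \eqref{defbound} is $-g(L,\kappa L)$. We claim that, for each fixed $\kappa\in(-\infty,\infty]$ and every sequence of processes with $L\to\infty$,
\begin{equation}\label{claim}
\limsup L^{-2}g(L,\kappa L)\le\Lambda(\kappa).
\end{equation}
The theorem follows from this claim. Indeed, the sequence of processes is arbitrary, $g$ is monotone in its second variable, and $\Lambda$ is continuous on the compact set $[-R,\infty]$. To prove \eqref{claim}, we pass to a subsequence along which the upper limit is attained.

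For $\kappa\ge0$, take $\theta=0$. If $\kappa$ is finite, \eqref{gS} and Propositions \ref{limit} and \ref{comparison} bound the limit by $U(1,q)+\kappa q\le\cI(q)+\kappa q$, for every $q\ge0$. If $\kappa=\infty$, the limit is $U(1,0)\le\pi^2/8$.

For $\kappa<0$, we may assume that $g(L,\kappa L)\ge-CL^2$ for some $C$, as otherwise the limit is $-\infty$. Choose $\theta\in(0,|\kappa|)$ and $b=-\theta L$. The function $g$ is concave in $v$ with $g(\cdot,b)\le0$, and is convex in $x$ with $g(0,\cdot)=0$. Hence, for $x\ge1$,
\[
M(xL,b)\le\frac{g(xL,b)-g(xL,\kappa L)}{b-\kappa L}\le\frac{-x\,g(L,\kappa L)}{(|\kappa|-\theta)L}\le\frac{C}{|\kappa|-\theta}\,xL .
\]
So \eqref{tight} holds. Since $g(L,\kappa L)\le g(L,b)$, the same three results bound the limit by $\cI(q)-\theta q$ for every $q\ge0$, and thus by $\Lambda(-\theta)$. Letting $\theta\to|\kappa|$ gives \eqref{claim}. \qed

\subsection{Proof of Theorem \ref{main}}

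The case $k=0$ is Theorem \ref{deformed} with $\kappa=\infty$. Let $1\le k\le QL$, and take $R=2\cI(Q+1)$, so that $-\Lambda(-R)\ge R(Q+\frac12)$. By concavity and Theorem \ref{deformed}, for large $L$ and every process,
\[
M(L,-RL)\ge\frac{-g(L,-RL)}{RL}\ge QL .
\]
On the other hand, $M(L,v)\to0$ as $v\to\infty$. So there is $v=\kappa L$ with $\kappa\ge-R$ and $M(L,v)=k$.

Consider the tilted law $\PP_v(j)=e^{g(L,v)-vj}\,\PP(N=j)$. By \eqref{product}, it is the law of a sum of independent Bernoulli variables and a Poisson variable. Its mean is $k$ and its variance is at most $k$. A theorem of Darroch \cite{Dar} states that, if a finite sum of independent Bernoulli variables has an integer mean, then the mean is a mode. This applies to $\PP_v$, which is a weak limit of such sums with mean $k$. Chebyshev's inequality now gives $\PP_v(k)\ge\frac34(4\sqrt k+1)^{-1}$. By Theorem \ref{deformed} and the definition of $\Lambda$,
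\[
-\ln\PP(N=k)\le g(L,v)-vk+O(\ln L)\le\Big(\Lambda(\kappa)-\frac{\kappa k}{L}+o(1)\Big)L^2\le\Big(\cI\Big(\frac kL\Big)+o(1)\Big)L^2,
\]
with the required uniformity. \qed

\subsection{Proof of Theorem \ref{zero}}

The bounds \eqref{explicit} were proved after Lemma \ref{key}. For \eqref{fuchs}, recall that $-\ln(\gamma_1-1)=v_1$, and suppose that $v_1(x)\ge ax$ for some $a>0$ and all large $x$. Take $b=0$. By \eqref{gS0} and \eqref{first}, we have $S_0'\ge T_1\ge w_1^2/(4x)$ almost everywhere. Hence $S_0(x)\ge a^2x^2/8-O(1)$, and \eqref{maingap} gives $a\le\pi$. \qed

\appendix

\section{Identities for elliptic integrals}\label{app}

For $m<1$, the functions $\sK$ and $\sE$ are the complete elliptic integrals with parameter $m$, and $y=\sE-(1-m)\sK$. They satisfy the classical equations
\begin{equation}\label{ode}
y'=\frac{\sK}{2},\qquad \sK'=\frac{y}{2m(1-m)},\qquad (\sE+y)'=\frac{y}{2m}.
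\end{equation}
Continuing through the upper half plane and taking real parts, we see that these equations also hold for $m>1$. In that range, the reciprocal and imaginary modulus transformations give
\begin{equation}\label{recip}
\sK(m)=\frac{\sK(1/m)}{\sqrt m},\quad \sK(1-m)=\frac{\sK(1-1/m)}{\sqrt m},\quad y(m)=\sqrt m\,\sE(1/m),\quad \sE(m)=\sqrt m\,y(1/m).
\end{equation}
In particular, $y$ and $\sE$ are positive for $m>0$, and $y(m)\to\pm\infty$ as $m\to\pm\infty$. Legendre's relation
\begin{equation}\label{legendre}
\sK(m)\,y(1-m)+y(m)\,\sK(1-m)=\frac\pi2
\end{equation}
holds for all $m>0$, $m\neq1$. Indeed, the left side has zero derivative by \eqref{ode}, and tends to $\pi/2$ as $m\to1$ from either side. Differentiating \eqref{defI} and using \eqref{legendre}, we find
\begin{equation}\label{Iprime}
\cI'\big(y(m)\big)=-\pi\,y(1-m).
\end{equation}
The properties of $\cI$ listed after \eqref{defI} follow.

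The rate function in \cite[Theorem 1]{HV} is written in terms of a parameter $\nu\le1$, the function $\mathcal H(\nu)=-y(\nu)$, and the density $\rho=\frac18\mathcal H(\nu)\int^\nu\mathcal H^{-2}$. The lower limit of the integral is $1$ for $\nu>0$ and $-\infty$ for $\nu<0$. For $\beta=2$ and an interval of length $2\pi\mu$, their exponent is $(2\pi\mu)^2\cdot\frac14\big(\frac\nu8+\rho\mathcal H(\nu)\big)$. Put $\nu=1-m$. By \eqref{legendre}, the ratio $y(m)/y(1-m)$ has derivative $\frac\pi4\mathcal H(\nu)^{-2}$, and it vanishes at $m=0$ and $m=\infty$. Hence $2\pi\rho=y(m)$, and their exponent equals $\mu^2\cI(y(m))$.

\begin{proof}[Proof of Lemma \ref{tangent}]
Let $\Delta_m=\pi\sK(1-m)/\sK(m)$. For $0<m<1$, the number $a=e^{-\Delta_m}$ is the nome. The Fourier series of $\mathrm{sn}^2$ and $\mathrm{ns}^2$ (see \cite[Chapter XXII]{WW}), evaluated at the quarter period $\sK$, give
\[
2\sum_{j\ge1}\frac{(-1)^{j-1}ja^{j}}{1-a^{2j}}=\frac{\sK y}{\pi^2},\qquad
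\frac14+2\sum_{j\ge1}\frac{(-1)^{j-1}ja^{2j}}{1-a^{2j}}=\frac{\sK\sE}{\pi^2}.
\]
Since $\vartheta(\Delta_m)=\sum_{i\in\mathbb Z}a^i/(1+a^i)^2=\frac14+2\sum_{j\ge1}(-1)^{j-1}ja^j/(1-a^j)$, we obtain
\begin{equation}\label{theta}
\vartheta(\Delta_m)=\frac{\sK\,(\sE+y)}{\pi^2}.
\end{equation}
By \eqref{recip}, both sides are invariant under $m\mapsto1/m$, so \eqref{theta} holds for $m>1$ too. From \eqref{ode} and \eqref{legendre},
\[
\frac{d\Delta_m}{dm}=-\frac{\pi^2}{4m(1-m)\sK^2},\qquad \frac{d}{dm}\big(\sK(\sE+y)\big)=\frac{\sE y}{m(1-m)},
\]
and consequently
\begin{equation}\label{slope}
\Big(\frac1\vartheta\Big)'(\Delta_m)=\frac{4\sE y}{(\sE+y)^2}=\frac{4B}{A^2}.
\end{equation}
As $m$ increases from $0$ to $1$, the ratio $y/\sE$ increases from $0$ to $1$, while $\Delta_m$ decreases from $\infty$ to $0$. So \eqref{slope} shows that $1/\vartheta$ is concave on $(0,\infty)$. Bounding it by its tangent at $\Delta_m$, we get, for all $c$ and all $\Delta>0$,
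\[
c^2\vartheta(\Delta)\ \ge\ Ac-\frac{A^2}{4\vartheta(\Delta)}\ \ge\ Ac-B\Delta-\Big(\frac{\pi^2A}{4\sK}-B\Delta_m\Big).
\]
It remains to identify the last bracket with $\Gamma(m)$. Put $\omega=\pi y(1-m)=-\cI'(y)$. By \eqref{legendre}, $\pi^2/(2\sK)=\omega+y\Delta_m$, and so \eqref{defI} reads $2\cI(y)=\frac12(\sE-y)(\omega+y\Delta_m)-y\omega$. Substituting these two expressions, we find that the bracket and $\Gamma(m)$ both equal
\[
\tfrac12(\sE+y)\,\omega-\tfrac12(\sE-y)\,y\Delta_m . \qedhere
\]
\end{proof}

\end{document}
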